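\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O_q}
\newcommand{\cV}{\mathcal O^\vee_q}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title{\bf A direct proof of the compact presentation\\
for the alternating central extension\\
of the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The alternating central extension $\cO$ of the $q$-Onsager algebra is defined by four infinite families of generators and eleven families of relations. Terwilliger showed that a much smaller presentation, called compact, is enough. His proof rests on a PBW basis for $\cO$ and on the isomorphism between $\cO$ and a polynomial ring over the $q$-Onsager algebra. We give a short proof that needs neither result and starts from the defining relations alone. It is valid over any field, for any nonzero $q$ that is not a root of unity. We also obtain a quick proof of the accompanying tensor factorization of $\cO$.
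\end{abstract}

\section{Introduction}

The $q$-Onsager algebra $O_q$ has two generators $W_0$, $W_1$, subject to the $q$-Dolan/Grady relations \cite{bas1,qSerre}; these are relations (i), (ii) of Theorem \ref{thm:1} below. In their work on boundary integrable systems, Baseilhac and Koizumi \cite{BK05} attached to $O_q$ a current algebra $\cO$. Baseilhac and Shigechi \cite{BS} gave the presentation of $\cO$ that appears in Definition \ref{def:O}.

\medskip\noindent
Terwilliger \cite{pbwqO} used the diamond lemma to construct a PBW basis for $\cO$. From this basis and a family of central elements he deduced that $\cO\cong O_q\otimes\F[z_1,z_2,\ldots]$, and he named $\cO$ the alternating central extension of $O_q$. In \cite{compact} he combined these results with a comparison of filtered dimensions to obtain the two theorems below. For later work on $\cO$ see \cite{BG,LBG,Zhu1,Zhu2}. We are not aware of a second proof of the theorems.

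\medskip\noindent
Our purpose is to prove them directly. Here $\F$ is any field, $0\ne q\in\F$ is not a root of unity, and $\rho=-(q^2-q^{-2})^2$.

\begin{theorem}\label{thm:1} {\rm (See \cite[Theorem~1.1]{compact}.)}
The elements $\W_0$, $\W_1$, $\{\tG_{k+1}\}_{k\in\N}$ generate $\cO$, and the following are defining relations:
\begin{enumerate}
\item[\rm (i)] $[\W_0,[\W_0,[\W_0,\W_1]_q]_{q^{-1}}]=\rho[\W_0,\W_1]$;
\item[\rm (ii)] $[\W_1,[\W_1,[\W_1,\W_0]_q]_{q^{-1}}]=\rho[\W_1,\W_0]$;
\item[\rm (iii)] $[\W_0,\tG_1]=[\W_0,[\W_0,\W_1]_q]$;
\item[\rm (iv)] $[\tG_1,\W_1]=[[\W_0,\W_1]_q,\W_1]$;
\item[\rm (v)] $\rho[\W_0,\tG_{k+1}]=[\W_0,[\W_0,[\W_1,\tG_k]_q]_q]$ for $k\ge1$;
\item[\rm (vi)] $\rho[\tG_{k+1},\W_1]=[[[\tG_k,\W_0]_q,\W_1]_q,\W_1]$ for $k\ge1$;
\item[\rm (vii)] $[\tG_{k+1},\tG_{\ell+1}]=0$ for $k,\ell\in\N$.
\end{enumerate}
\end{theorem}

\noindent Write $\langle\W_0,\W_1\rangle$ and $\tG$ for the subalgebras of $\cO$ generated by $\W_0,\W_1$ and by $\{\tG_{k+1}\}_{k\in\N}$, respectively.

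\begin{theorem}\label{thm:2} {\rm (See \cite[Theorem~1.2(ii)--(iv)]{compact}.)}
The algebra $\tG$ is a polynomial algebra on $\tG_1,\tG_2,\ldots$, and multiplication gives vector space isomorphisms
\[
\langle\W_0,\W_1\rangle\otimes\tG\to\cO,\qquad\qquad
\tG\otimes\langle\W_0,\W_1\rangle\to\cO.
\]
\end{theorem}

\noindent The remaining item of \cite[Theorem~1.2]{compact} is quoted there from \cite[Theorem~10.3]{pbwqO}. It says that $W_0\mapsto\W_0$, $W_1\mapsto\W_1$ defines an isomorphism $O_q\to\langle\W_0,\W_1\rangle$. We neither reprove nor use that result.

\medskip\noindent
Our method is as follows. In the algebra presented by (i)--(vii) we define the missing generators and check the relations of $\cO$. The relations $[\W_0,\W_{-k}]=0$ come from an identity between commutative polynomials. The main difficulty is the relation $[\W_0,\W_{k+1}]=[\W_{-k},\W_1]$. Three applications of a Leibniz rule lead to a single congruence \eqref{eq:key}, which shows that if this relation holds for $k<n$, then its error at $k=n$ is annihilated by $q^{2n+2}-1$. The same congruence yields the commutation relations among all the $\W$-generators.

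\medskip\noindent
Although the proofs rely on no cited result, several ingredients are borrowed. The generating functions, and the device of taking $q$-commutators of quadratic relations with $\W_0$, are from \cite{BS} and \cite[Section~3, Appendix~A]{pbwqO}; in the latter all the relations of $\cO$ are assumed. The idea that the linear relations should force the quadratic ones appears in \cite[Section~4]{BS}, in terms of intertwiners. The formulas for the missing generators, the symmetry $\tau$, and the easy half of Theorem \ref{thm:1} (our Lemma \ref{lem:nat}) are in \cite{z2,compact}. The central element and the recursion in Lemmas \ref{lem:D}, \ref{lem:E} appear in \cite[Section~11]{compact} as consequences of Theorem \ref{thm:1}; here they help to prove it. The rescaling map in the proof of Theorem \ref{thm:2} is modeled on \cite[Lemma~3.6]{altCE}.

\medskip\noindent
Section 2 sets up notation and two general lemmas. Sections 3, 4 introduce $\cO$ and the algebra $\cV$ presented by (i)--(vii). Sections 5, 6 establish relations in $\cV$. Section 7 completes the proofs.

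\section{Preliminaries}

Algebras are associative, unital, and over $\F$, and $\N=\{0,1,2,\ldots\}$. For $0\ne\lambda\in\F$ put
\[
[u,v]_\lambda=\lambda uv-\lambda^{-1}vu,\qquad\qquad [u,v]=[u,v]_1.
\]
The scalars $\rho$, $[2]_q=q+q^{-1}$, and $q^2+q^{-2}$ are nonzero, because $q$ is not a root of unity.

\medskip\noindent
Let $\mathcal A$ be an algebra and let $s,t$ be commuting indeterminates. A \emph{series} is an element $u=u(t)$ of $\mathcal A[[t]]$, and we abbreviate $\hat u=tu$. Linear maps on $\mathcal A$ act on series coefficientwise. Let $\m$ be the ideal of $\mathcal A[[s,t]]$ generated by $s,t$. Multiplication by a nonzero homogeneous polynomial in $\F[s,t]$ is injective on $\mathcal A[s,t]$.

\begin{definition}
For series $u,v$ define the following elements of $\mathcal A[[s,t]]$:
\begin{align*}
u\diamond v&=u(s)v(t)-u(t)v(s),\\
\{u,v\}_\lambda&=\lambda\,u\diamond v+\lambda^{-1}v\diamond u=[u(s),v(t)]_\lambda-[u(t),v(s)]_\lambda.
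\end{align*}
We write $\{u,v\}=\{u,v\}_1$.
\end{definition}

\noindent Thus $u\diamond u=[u(s),u(t)]$. The following rules are immediate and will be used freely:
\begin{align*}
&\{u,v\}_{\lambda^{-1}}=\{v,u\}_\lambda,
&&\{u,u\}_\lambda=(\lambda+\lambda^{-1})\,u\diamond u,\\
&\hat u\diamond\hat v=st\,(u\diamond v),
&&\hat u\diamond v+u\diamond\hat v=(s+t)(u\diamond v),\\
&\{u,v\}_q+\{v,u\}_q=[2]_q\{u,v\},
&&\{u,v\}_{q^2}+\{u,v\}=[2]_q\{u,v\}_q.
\end{align*}
An antiautomorphism $\tau$ of $\mathcal A$ sends $u\diamond v$ to $-\tau(v)\diamond\tau(u)$.

\medskip\noindent
For the rest of this section fix $X\in\mathcal A$.

\begin{lemma}\label{lem:Leib}
Let $f,u$ be series, let $\lambda,\mu$ be nonzero scalars, and put $p=[f,X]_\mu$. Then
\[
[f\diamond f,X]_{\mu^2}=\{f,p\}_\mu,\qquad\quad
[\{f,u\}_\lambda,X]_\mu=\{p,u\}_\lambda-\{f,[X,u]\}_{\lambda\mu}.
\]
\end{lemma}
\begin{proof}
The identity $[xy,X]_{\alpha\beta}=\alpha x[y,X]_\beta+\beta^{-1}[x,X]_\alpha y$ gives the first equation at once. It also gives
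\[
[f\diamond u,X]_\mu=p\diamond u+\mu\,f\diamond[u,X],\qquad
[u\diamond f,X]_\mu=u\diamond p+\mu^{-1}[u,X]\diamond f,
\]
and these yield the second equation.
\end{proof}

\noindent The maps $u\mapsto[X,u]_\lambda$ commute with one another. Define
\[
\Phi(u)=[X,[X,[X,u]_q]_{q^{-1}}]-\rho[X,u].
\]
If $r$ commutes with $X$, then $\Phi(r)=0$ and $\Phi([u,r]_q)=[\Phi(u),r]_q$. In the next proof we replace multiplication by $X$ with commuting variables, a standard device for tridiagonal algebras.

\begin{lemma}\label{lem:Phi}
If $\Phi(u)=\Phi(v)=0$ and $uv=vu$, then $\Phi([u,[X,v]_q]_q)=0$.
\end{lemma}
\begin{proof}
Put $\beta=q^2+q^{-2}$ and $\Lambda(u,v)=\beta uXv-Xuv-uvX$. Since $uv=vu$,
\[
\beta\,[u,[X,v]_q]_q=q^2\Lambda(u,v)+q^{-2}\Lambda(v,u).
\]
By symmetry it is enough to show that $\Phi(\Lambda(u,v))=0$. Consider the linear map $\F[x_1,x_2,x_3]\to\mathcal A$ that sends $x_1^ix_2^jx_3^k\mapsto X^iuX^jvX^k$, and write
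\[
f_{ij}=x_i^2-\beta x_ix_j+x_j^2-\rho.
\]
Since $\Phi(u)=\Phi(v)=0$, the map vanishes on all multiples of $(x_1-x_2)f_{12}$ and of $(x_2-x_3)f_{23}$. The element $\Phi(\Lambda(u,v))$ is the image of
\begin{align*}
(x_1-x_3)f_{13}\,(\beta x_2-x_1-x_3)&=f_{13}(f_{23}-f_{12})\\
&=f_{12}(f_{23}-f_{13})+f_{23}(f_{13}-f_{12}).
\end{align*}
This image is zero, because $x_1-x_2$ divides $f_{23}-f_{13}$ and $x_2-x_3$ divides $f_{13}-f_{12}$.
\end{proof}

\section{The algebra $\cO$}

From now on $X=\W_0$ and $Y=\W_1$. The symbols $\G_0$, $\tG_0$ both stand for the scalar $\rho/(q-q^{-1})=-(q-q^{-1})[2]_q^2$.

\begin{definition}\label{def:O} (See \cite[Definition~3.1]{BS}, \cite[Section~3]{pbwqO}.)
The algebra $\cO$ has generators $\W_{-k}$, $\W_{k+1}$, $\G_{k+1}$, $\tG_{k+1}$ $(k\in\N)$. In terms of the series
\[
a=\sum_{k\in\N}\W_{-k}t^k,\quad\ b=\sum_{k\in\N}\W_{k+1}t^k,\quad\
g=\sum_{k\in\N}\tG_kt^k,\quad\ h=\sum_{k\in\N}\G_kt^k,
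\]
its defining relations are
\begin{align}
&[X,b]=[a,Y]=t^{-1}(g-h)/[2]_q,\label{R1}\\
&[X,h]_q=[g,X]_q=\rho(a-\hat b),\label{R2}\\
&[h,Y]_q=[Y,g]_q=\rho(b-\hat a),\label{R3}\\
&a\diamond a=b\diamond b=\{a,b\}=0,\label{R4}\\
&\{\hat a,g\}=\{\hat b,g\}=\{\hat a,h\}=\{\hat b,h\}=0,\label{R5}\\
&g\diamond g=h\diamond h=\{g,h\}=0.\label{R6}
\end{align}
\end{definition}

\noindent Extracting coefficients gives the relations as they are listed in \cite[Definition~4.1]{compact}. For instance, the coefficient of $s^{k+1}t^{\ell+1}$ in $\{\hat a,g\}$ is $[\W_{-k},\tG_{\ell+1}]+[\tG_{k+1},\W_{-\ell}]$. By inspection of the relations, $\cO$ has an antiautomorphism $\tau$ that swaps $a,b$ and fixes $g,h$.

\section{The algebra $\cV$}

\begin{definition}
Let $\cV$ be the algebra with generators $X=\W_0$, $Y=\W_1$, $\{\tG_{k+1}\}_{k\in\N}$ and relations (i)--(vii) of Theorem \ref{thm:1}. Put $g=\sum_{k\in\N}\tG_kt^k$.
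\end{definition}

\noindent Relation (i) says $\Phi(Y)=0$, and (vii) says $g\diamond g=0$. Since $(q-q^{-1})\tG_0=\rho$, relations (iii)--(vi) say
\begin{align}
\rho[X,g]&=t[X,[X,[Y,g]_q]_q],\label{C1}\\
\rho[g,Y]&=t[[[g,X]_q,Y]_q,Y].\label{C2}
\end{align}
The algebra $\cV$ has an antiautomorphism $\tau$ that swaps $X,Y$ and fixes $g$. It interchanges (i) with (ii), and \eqref{C1} with \eqref{C2}.

\begin{definition}
Define series $a,b$ over $\cV$ by
\begin{equation}\label{eq:ab}
\rho(a-\hat b)=[g,X]_q,\qquad\qquad \rho(b-\hat a)=[Y,g]_q.
\end{equation}
\end{definition}

\noindent These equations have a unique solution, since $1-t^2$ is invertible. We have $a(0)=X$ and $b(0)=Y$, and $\tau$ swaps $a,b$. Note that \eqref{eq:ab} also holds in $\cO$.

\begin{lemma}\label{lem:r}
In either $\cO$ or $\cV$, the series $r=g-t[X,b]_q$ satisfies
\begin{align}
\rho[X,a]+t\Phi(b)&=[[X,r],X]_q,\label{eq:r1}\\
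[X,g]-\rho^{-1}t[X,[X,[Y,g]_q]_q]&=[X,r]+t^2[X,[X,a]]_q.\label{eq:r2}
\end{align}
\end{lemma}
\begin{proof}
The first equation in \eqref{eq:ab} gives $\rho[X,a]-\rho t[X,b]=[[X,g],X]_q$. Substitute $g=r+t[X,b]_q$ and use $[u,X]_q=-[X,u]_{q^{-1}}$ to get \eqref{eq:r1}. For \eqref{eq:r2}, substitute $[Y,g]_q=\rho(b-\hat a)$ on the left.
\end{proof}

\begin{lemma}\label{lem:nat}
There is an algebra homomorphism $\natural:\cV\to\cO$ that sends $X,Y,g$ to $X,Y,g$.
\end{lemma}
\begin{proof}
We work in $\cO$. Setting $s=0$ in $a\diamond a=0$ gives $[X,a]=0$. By \eqref{R2} and \eqref{R1},
\[
[2]_q[X,g]=[X,g]_q-[g,X]_q=[X,g-h]_q=[2]_q\,t[X,[X,b]]_q,
\]
so $[X,r]=0$. Now \eqref{eq:r2} gives \eqref{C1}, and \eqref{eq:r1} gives $\Phi(b)=0$, whose constant term is (i). Applying $\tau$ gives \eqref{C2} and (ii). Relation (vii) is part of \eqref{R6}.
\end{proof}

\section{Some linear relations in $\cV$}

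In this section and the next, all calculations take place in $\cV$.

\begin{proposition}\label{prop:lin}
We have
\[
[X,a]=0,\qquad\quad [Y,b]=0,\qquad\quad [X,g]=t[X,[X,b]]_q.
\]
\end{proposition}
\begin{proof}
By \eqref{C1} and \eqref{eq:r2},
\begin{equation}\label{eq:r3}
[X,r]=-t^2[X,[X,a]]_q.
\end{equation}
We show by induction on $n\ge1$ that $[X,a]\equiv0\pmod{t^n}$. This holds for $n=1$, since $a(0)=X$. Assume it for $n$. Then $[Y,b]\equiv0\pmod{t^n}$ by $\tau$, and $[X,r]\equiv0\pmod{t^{n+2}}$ by \eqref{eq:r3}. So \eqref{eq:r1} gives
\begin{equation}\label{eq:step}
\rho[X,a]\equiv-t\Phi(b)\pmod{t^{n+1}}.
\end{equation}
In particular $\Phi(b)\equiv0\pmod{t^{n-1}}$. By \eqref{eq:ab},
\[
\rho b=\rho\hat a+[Y,r]_q+t[Y,[X,b]_q]_q.
\]
Modulo $t^n$, the map $\Phi$ kills each term on the right. For the first two terms, this is because $\hat a$ and $r$ commute with $X$ modulo $t^n$, and $\Phi(Y)=0$. For the third, apply Lemma \ref{lem:Phi} with $u=Y$ and with $v$ the coefficient of $t^k$ in $b$, for each $k<n-1$. Hence $\Phi(b)\equiv0\pmod{t^n}$, and \eqref{eq:step} completes the induction.

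Thus $[X,a]=0$. The other two assertions follow from $\tau$ and \eqref{eq:r3}.
\end{proof}

\section{Some quadratic relations in $\cV$}

Define
\begin{align*}
&K=[X,b],&&K'=[a,Y],&&\varepsilon=K-K',\\
&A=a\diamond a,&&B=b\diamond b,&&C=\{a,b\}.
\end{align*}
The map $\tau$ swaps $K,K'$ and sends $A,B,C$ to $-B,-A,-C$. We aim to show that $\varepsilon$, $A$, $B$, $C$ vanish. In the next three lemmas we fix $n\in\N$ and assume
\begin{equation}\label{eq:hyp}
\varepsilon\equiv0\pmod{t^n}.
\end{equation}
Let $D$ be the derivation $u\mapsto[\tG_1,u]$. By (vii) we have $Dg=0$.

\begin{lemma}\label{lem:D}
Assume \eqref{eq:hyp}. Then $[g,X]\equiv tDa$ and $[g,Y]\equiv tDb$ modulo $t^{n+2}$.
\end{lemma}
\begin{proof}
Put $H=[X,Y]_q$ and $c=H-\tG_1$. By (iii), (iv) the element $c$ commutes with $X$ and $Y$. By \eqref{eq:ab}, Proposition \ref{prop:lin}, and (vii),
\[
\rho\varepsilon=[X,[Y,g]_q]-[[g,X]_q,Y]=[H,g]=[c,g],
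\]
where the middle equality is an identity in any algebra. Taking the commutator of $c$ with \eqref{C1} and \eqref{eq:ab} therefore gives
\begin{gather*}
\rho[X,\varepsilon]=t[X,[X,[Y,\varepsilon]_q]_q],\\
[c,a]-t[c,b]=[\varepsilon,X]_q,\qquad\quad [c,b]-t[c,a]=[Y,\varepsilon]_q.
\end{gather*}
By the first equation, $\varepsilon$ commutes with $X$ modulo $t^{n+1}$. By the other two, $[c,b]\equiv0\pmod{t^n}$, and then
\[
[c,a]\equiv[\varepsilon,X]_q\equiv[X,\varepsilon]_q\pmod{t^{n+1}}.
\]
Since $[X,a]=0$ we have $[H,a]=[X,[Y,a]]_q=-[X,K']_q$. Hence
\[
Da=[H,a]-[c,a]\equiv-[X,K]_q\pmod{t^{n+1}}.
\]
As $[g,X]=-t[X,K]_q$ by Proposition \ref{prop:lin}, the first assertion follows. Applying $\tau$ gives the second.
\end{proof}

\begin{lemma}\label{lem:E}
Assume \eqref{eq:hyp}. Then $\{\hat a,g\}\equiv\{\hat b,g\}\equiv0\pmod{\m^{n+3}}$.
\end{lemma}
\begin{proof}
Put
\[
w=\begin{pmatrix}a\\ b\end{pmatrix},\qquad
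w_0=\begin{pmatrix}X\\ Y\end{pmatrix},\qquad
N=\begin{pmatrix}qD&\rho\\ \rho&-q^{-1}D\end{pmatrix}.
\]
Products and commutators with $g$ are taken entrywise. The operator $N$ commutes with $D$, and with left and right multiplication by $g(s)$ and $g(t)$. By Lemma \ref{lem:D} and \eqref{eq:ab},
\[
[g,w_0]\equiv tDw,\qquad\quad (\rho-tN)w\equiv(q-q^{-1})w_0\,g\pmod{t^{n+2}}.
\]
Therefore, modulo $\m^{n+3}$,
\begin{align*}
(\rho-tN)(\rho-sN)\,s[w(s),g(t)]
&\equiv(q-q^{-1})\,s\,(\rho-tN)[w_0,g(t)]\,g(s)\\
&\equiv-(q-q^{-1})\,st\,D(\rho-tN)w(t)\,g(s)\\
&\equiv-(q-q^{-1})^2\,st\,(Dw_0)\,g(t)g(s).
\end{align*}
The last expression is symmetric in $s,t$. So is the operator $(\rho-tN)(\rho-sN)$, which is invertible modulo $\m^{n+3}$. Hence $s[w(s),g(t)]\equiv t[w(t),g(s)]$, as required.
\end{proof}

\begin{lemma}\label{lem:sys}
Assume \eqref{eq:hyp}. Then modulo $\m^{n+3}$,
\begin{gather}
(s+t)A\equiv stC\equiv(s+t)B,\label{S1}\\
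\{g,\hat K\}\equiv[2]_q\,\rho\,(A-stB),\label{S2}\\
\rho(s+t)C-2\rho st(A+B)\equiv[2]_q\{g,\hat K\}-\{\hat\varepsilon,g\}_q.\label{S3}
\end{gather}
\end{lemma}
\begin{proof}
Put $P=[g,X]_q=\rho(a-\hat b)$. We use Lemma \ref{lem:Leib} with $f=g$ and $\mu=q$. Its first equation gives $\{g,P\}_q=0$. Apply its second equation to
\[
\{g,\hat a\}\equiv0,\qquad\quad\{g,\hat b\}\equiv0,\qquad\quad\{g,P\}_q=0.
\]
Since $[X,\hat a]=0$, $[X,\hat b]=\hat K$, and $[X,P]=-\rho\hat K$, we obtain
\begin{equation}\label{eq:three}
\{P,\hat a\}\equiv0,\qquad
\{P,\hat b\}\equiv\{g,\hat K\}_q,\qquad
[2]_q\,P\diamond P=-\rho\{g,\hat K\}_{q^2}.
\end{equation}
Expanding $P$ gives
\begin{gather*}
\{P,\hat a\}=\rho\bigl((s+t)A-stC\bigr),\qquad
\{P,\hat b\}=\rho\bigl(\{a,\hat b\}-2stB\bigr),\\
P\diamond P=\rho^2(A-stB)-\rho\{P,\hat b\}.
\end{gather*}
The first relation in \eqref{eq:three} and its image under $\tau$ give \eqref{S1}. The other two give \eqref{S2}, since
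\[
\{g,\hat K\}=[2]_q\{g,\hat K\}_q-\{g,\hat K\}_{q^2}
\equiv[2]_q\bigl(\{P,\hat b\}+\rho^{-1}P\diamond P\bigr).
\]
Finally, the second relation in \eqref{eq:three} and its image under $\tau$ read
\[
\rho\{a,\hat b\}-2\rho stB\equiv\{g,\hat K\}_q,\qquad
\rho\{\hat a,b\}-2\rho stA\equiv\{\hat K-\hat\varepsilon,g\}_q.
\]
Their sum is \eqref{S3}.
\end{proof}

\begin{proposition}\label{prop:quad}
We have $K=K'$ and
\[
A=B=C=\{\hat a,g\}=\{\hat b,g\}=\{g,\hat K\}=0.
\]
\end{proposition}
\begin{proof}
Assume \eqref{eq:hyp}, which is vacuous for $n=0$. Let $z$ be the coefficient of $t^n$ in $\varepsilon$. Modulo $\m^{n+2}$ we have $B\equiv A$ by \eqref{S1}, and
\[
\{\hat\varepsilon,g\}_q\equiv[z,\tG_0]_q\,(s^{n+1}-t^{n+1})=\rho z\,(s^{n+1}-t^{n+1}).
\]
Substituting \eqref{S2} into \eqref{S3} now gives
\[
(s+t)C\equiv\bigl([2]_q^2-(q-q^{-1})^2st\bigr)A-(s^{n+1}-t^{n+1})z\pmod{\m^{n+2}}.
\]
Multiply by $st$ and eliminate $C$ using \eqref{S1}. The result is that, modulo $\m^{n+4}$,
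\begin{equation}\label{eq:key}
\bigl((s-q^2t)(s-q^{-2}t)+(q-q^{-1})^2s^2t^2\bigr)A\equiv-st(s^{n+1}-t^{n+1})z.
\end{equation}
The right side is homogeneous of degree $n+3$. Comparing terms of lowest degree, we find that $A\in\m^{n+1}$, and that the component $A_{n+1}$ of $A$ in degree $n+1$ satisfies
\[
(s-q^2t)(s-q^{-2}t)A_{n+1}=-st(s^{n+1}-t^{n+1})z.
\]
This is an identity of polynomials. Setting $s=q^2$ and $t=1$ gives $(q^{2n+2}-1)z=0$, so $z=0$.

By induction \eqref{eq:hyp} holds for every $n$. Hence $\varepsilon=0$, and $A\in\m^{n+1}$ for every $n$, so $A=0$. Moreover the congruences in Lemmas \ref{lem:E}, \ref{lem:sys} are equalities, and they give the remaining assertions.
\end{proof}

\section{Proof of the main results}

\begin{proposition}\label{prop:all}
Over $\cV$ define $h=g-[2]_q\hat K$. Then $a,b,g,h$ satisfy \eqref{R1}--\eqref{R6}.
\end{proposition}
\begin{proof}
Relations \eqref{R1}, \eqref{R4} hold by Proposition \ref{prop:quad}. By Proposition \ref{prop:lin},
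\[
[X,h]_q=[X,g]_q-[2]_q[X,g]=[g,X]_q.
\]
With \eqref{eq:ab} this gives \eqref{R2}. The map $\tau$ fixes $K=K'$ and hence $h$, so \eqref{R3} follows. Next,
\[
\{a,K\}=[A,Y]=0,\qquad\quad\{b,K\}=[X,B]=0,\qquad\quad\{g,\hat K\}=0.
\]
Hence $\{\hat a,h\}$, $\{\hat b,h\}$, $\{g,h\}$ are equal to $\{\hat a,g\}$, $\{\hat b,g\}$, $\{g,g\}$ respectively, and these are zero.

Only $h\diamond h=0$ remains. Apply Lemma \ref{lem:Leib} to $\{h,\hat b\}=0$, with $f=h$ and $\mu=q^{-1}$. Here $p=-[X,h]_q=-P$, so $\{P,\hat b\}=-\{\hat K,h\}_q$. On the other hand $\{P,\hat b\}=\{g,\hat K\}_q$ by \eqref{eq:three}, which now holds exactly. Since $[2]_q\hat K=g-h$, we get
\[
0=\{g,g-h\}_q+\{g-h,h\}_q=[2]_q\,(g\diamond g-h\diamond h).
\]
Thus $h\diamond h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The series $a,b,g,h$ over $\cV$ have constant terms $X$, $Y$, $\tG_0$, $\G_0$. By Proposition \ref{prop:all} there is a homomorphism $\cO\to\cV$ that sends each of $a,b,g,h$ to the series of the same name. Its two compositions with $\natural$ fix $X,Y,g$. In both algebras $a,b,h$ are determined from $X,Y,g$ by \eqref{eq:ab} and \eqref{R1}. So both compositions are the identity, and $\natural$ is an isomorphism.
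\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $Z=\F[z_1,z_2,\ldots]$ be a polynomial algebra and put $z_0=1$. By Theorem \ref{thm:1} there is a homomorphism $\cO\to Z$ that sends $X,Y$ to $0$ and $\tG_n\mapsto z_n$ for $n\ge1$. So the commuting elements $\tG_1,\tG_2,\ldots$ are algebraically independent.

Put $U=\langle\W_0,\W_1\rangle$ and $U_n=\sum_{k=0}^nU\tG_k$. For $n\ge1$, relations \eqref{C1}, \eqref{C2} place $[\tG_n,X]$ and $[\tG_n,Y]$ in the span of $U\tG_{n-1}U$. By induction on $n$ it follows that $U_nU\subseteq U_n$. Hence the span of $U\tG$ is a left ideal containing $1$, and multiplication $U\otimes\tG\to\cO$ is surjective.

Relations \eqref{C1}, \eqref{C2} are linear in $g$. So (i)--(vii) are preserved when $g$ is multiplied by a central series with constant term $1$, and there is a homomorphism $\psi:\cO\to\cO\otimes Z$ with
\[
\psi(u)=u\otimes1\quad(u\in U),\qquad\qquad
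\psi(\tG_n)=\sum_{k=0}^n\tG_{n-k}\otimes z_k.
\]
Give $z_k$ weight $k$. For a monomial $m\in Z$, let $\tG_m$ be the corresponding monomial in $\tG_1,\tG_2,\ldots$. Then $\psi(\tG_m)$ is a nonzero scalar multiple of $1\otimes m$, plus terms of lower weight. Suppose that $\sum_mu_m\tG_m=0$ with $u_m\in U$ not all zero. Choose $m$ of largest weight with $u_m\ne0$. Applying $\psi$ and taking the coefficient of $m$ gives $u_m=0$, a contradiction.

Thus $U\otimes\tG\to\cO$ is bijective. Applying $\tau$ shows that $\tG\otimes U\to\cO$ is bijective as well.
\end{proof}

\end{document}
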